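\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\newtheorem{defi}[equation]{Definition}
\newtheorem*{vojta}{Vojta's inequality (V)}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[The Mordell--Lang question for noncommuting endomorphisms]
{The Mordell--Lang question for noncommuting endomorphisms of projective space}
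\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how a subvariety of $\bP^N$ meets an orbit of a finitely generated
semigroup of endomorphisms, which need not commute. Let $K$ be a number field.
We deduce from Vojta's height inequality that, if the generators are defined
over $K$, have degree $d\ge 2N+6$, and lie in a certain dense Zariski open set,
then the orbit of any $K$-point meets any proper subvariety in a finite set.
More strongly, a proper subvariety contains only finitely many images of
$K$-points under each sufficiently long word in the generators. The geometric
part of the proof is an unconditional bound for the branch divisors in a tower
of iterated preimages.
\end{abstract}

\maketitle

\section{Introduction}

The Mordell--Lang theorem of Faltings \cite{Faltings} and Vojta \cite{V96} says
that a subvariety of a semiabelian variety meets a finitely generated group in
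finitely many cosets. The dynamical Mordell--Lang conjecture \cite{GT} is the
analogous assertion for the orbit of a point under one endomorphism of a
variety. Ghioca, Tucker and Zieve \cite{GTZ12,GTZ} asked what happens for
several commuting endomorphisms. On semiabelian varieties they found both
positive results and counterexamples, and Scanlon and Yasufuku \cite{SY} later
showed that the counterexamples can be as complicated as arbitrary
exponential-polynomial equations. It is pointed out in \cite{GTZ} that hardly
anything was known for maps which do not commute. We take up that case on
projective space.

\begin{question}\label{question}
Let $S$ be the semigroup generated by endomorphisms $\Phi_1,\dots,\Phi_r$ of\/
$\bP^N$, and let $\alpha$ be a point. When can a proper subvariety contain
infinitely many points of the orbit $\OO_S(\alpha)$?
\end{question}

We will show that for a general choice of the $\Phi_i$ over a number field this
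never happens. Our Diophantine input is the following statement, where
$\delta(F)=\log|\disc F|/[F:\Q]$ for a number field $F$.

\begin{vojta}
Let $X$ be a smooth projective variety over a number field $F$, let $A$ be an
ample divisor, and let $\epsilon>0$ and $D\ge1$. There is a proper closed subset
of $X$ outside of which all $P\in X(\Qb)$ with $[F(P):F]\le D$ satisfy
\[ h_{K_X}(P)\le \delta(F(P))+\epsilon\, h_A(P)+O(1). \]
\end{vojta}

This was conjectured by Vojta \cite{V87,V98}, and a proof of Vojta's conjecture
has recently been announced in \cite{OAI}. We have not examined that preprint,
so we list (V) as a hypothesis wherever it is used.

Fix $N\ge2$, $d\ge 2N+6$ and $r\ge1$. Let $\cE$ be the variety of $(N+1)$-tuples
of forms of degree $d$ on $\bP^N$ with no common zero; we view its points as
endomorphisms of $\bP^N$.

\begin{thm}\label{main}
Assume \textup{(V)}, and let $D\ge1$. There is a dense Zariski open set
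$U\subset\cE^r$ with the following property. Let $K$ be a number field of degree
at most $D$, let $(\Phi_1,\dots,\Phi_r)\in U(K)$, and let $V\subsetneq\bP^N$ be
a closed subvariety. Then
\begin{enumerate}
\item[(a)] $V\cap w(\bP^N(K))$ is finite for all sufficiently long words $w$ in
the $\Phi_i$;
\item[(b)] for each $\alpha\in\bP^N(K)$ the set $V\cap\OO_S(\alpha)$ is finite,
and the words $w$ with $w(\alpha)\in V$ form a regular language.
\end{enumerate}
\end{thm}

We derive Theorem~\ref{main} from a growth estimate which does not mention
orbits.

\begin{thm}\label{growth}
In the setting of Theorem~\ref{main}, there is $c>0$, depending only on
$N,d,r,D$, such that
\[ \deg w(W)\ge c\, d^{|w|/2} \]
for every word $w$ and every irreducible $W\subsetneq\bP^N$ of positive
dimension in which $W(K)$ is Zariski dense.
\end{thm}

The set $U$ depends on $D$ only because the closed set in (V) is allowed to. The
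next statement applies to all number fields at once. We call a subvariety $W$
\emph{periodic} if $w(W)=W$ for some nonempty word $w$.

\begin{thm}\label{allfields}
Assume \textup{(V)}. There is a dense Zariski open set $U_0\subset\cE^r$ such
that the following holds for all $(\Phi_1,\dots,\Phi_r)\in U_0(\Qb)$ and
$\alpha\in\bP^N(\Qb)$. If $V\subsetneq\bP^N$ is irreducible of positive
dimension and $V\cap\OO_S(\alpha)$ is dense in $V$, then $V\subset w(W)$ for
some word $w$ and some periodic $W\subsetneq\bP^N$.
\end{thm}

These theorems do not settle the dynamical Mordell--Lang conjecture, since they
leave out small degrees and a proper closed set of maps.

The closest earlier result is due to Fakhruddin \cite{Fakhruddin}. He proved
that every infinite subset of an orbit is Zariski dense for a single
endomorphism of $\bP^N$ with algebraically independent coefficients, a
hypothesis which excludes all maps over $\Qb$. For $r=1$ the conjecture is also
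known for \'etale maps \cite{BGT10}, for endomorphisms of $\mathbb A^2$ over
$\Qb$ \cite{Xie}, and for split maps on products of curves \cite{Zhang}; see
\cite{YZ} for recent work on curves in higher dimension. The results of
\cite{BGT10,Zhang} come from $p$-adic interpolation, which is expected to be
unavailable for typical endomorphisms of $\bP^N$ when $N\ge5$ \cite{BGHKST}. For
$r=2$, the case of the diagonal in $\bP^1\times\bP^1$ is treated in
\cite{GTZ08,GTZ12,Pak23,Pak26}. Vojta's conjecture is applied to integral points
in semigroup orbits in \cite{MY}.

The proof runs as follows. If Theorem~\ref{main} fails, then there are long
chains $V_0\leftarrow V_1\leftarrow\cdots$ of iterated preimages with dense
rational points; for curves, this starting point goes back to \cite{GTZ08}. One
would like some $V_k$ to be of general type, but the $V_k$ may be very singular,
and they may be small components of the full preimage. We first apply (V) to the
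variety of pairs $y\ne y'$ with $\Phi_i(y)=\Phi_i(y')$, whose one-dimensional
analogue underlies Pakovich's notion of a tame rational function \cite{Pak23}.
This shows that $y'$ has large discriminant when $y$ is rational. On the other
hand, we show by the minimal model program that, for all but boundedly many $k$,
either the branch divisor of $V_{k+1}\to V_k$ is too small to produce such
discriminants, or $V_k$ is covered by rational curves of bounded degree. In the
second case these curves generate fibrations with fibers of bounded degree, and
the Galois action on the points $y'$ rules those out.

Section~\ref{words} contains two facts about periodic subvarieties. In
Section~\ref{fibers} we study the fibers of a general endomorphism.
Sections~\ref{branch} and~\ref{curves} treat the two cases just described. We
prove the theorems in Section~\ref{proofs}, and in Section~\ref{examples} we
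show what goes wrong without some of their hypotheses.

\begin{notation}
Put $e=d^N$ and $\Phi=(\Phi_1,\dots,\Phi_r)$. We call the $\Phi_i$
\emph{letters}. A word $w$ has length $|w|$, and it also denotes the
corresponding composite; $w_i$ is the composite of the first $i$ letters to be
applied. Varieties are over $\Qb$ unless we say otherwise, and $h$ is the
absolute logarithmic height on $\bP^N$. A finite set is \emph{separated in
degree $a$} if it imposes independent conditions on forms of degree $a$. We
write $L\preceq L'$ if $L'-L$ is pseudoeffective, and we often omit pullbacks
from the notation.

A \emph{chain} is a sequence of irreducible subvarieties $V_0,\dots,V_m$ of
$\bP^N$, of some dimension $n$ with $0<n<N$, together with letters $f_i$ such
that $f_i(V_i)=V_{i-1}$. It is a \emph{$K$-chain} if $\Phi$ is defined over $K$
and $V_m(K)$ is dense in $V_m$. In that case every $V_i$ is defined over $K$ and
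has dense $K$-points.
\end{notation}

\section{Periodic subvarieties}\label{words}

Our first lemma adapts to semigroups the Noetherian induction of \cite{BGT15}.
It holds over any algebraically closed field.

\begin{lemma}\label{density}
Let $Z\subsetneq\bP^N$ be closed and let $\eta>0$. There is $L\ge1$ with the
following property. If $|w|=L$, if $W$ is irreducible of positive dimension, and
if none of $w_0(W),\dots,w_{L-1}(W)$ lies in a proper periodic subvariety, then
at most $\eta L$ of them lie in $Z$.
\end{lemma}

\begin{proof}
Let $a_Z(L)$ be the largest possible number of them lying in $Z$. This function
is subadditive, so $a(Z)=\lim a_Z(L)/L$ exists, and
$a(Z\cup Z')\le a(Z)+a(Z')$. Suppose that $Z\ne\bP^N$ is minimal with $a(Z)>0$.
Then $Z$ is irreducible and not periodic. Hence, for each $t\ge1$, the union
$Z'$ of the sets $Z\cap w^{-1}(Z)$ with $1\le|w|\le t$ is a proper closed subset
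of $Z$. A visit to $Z$ which is not a visit to $Z'$ is followed by $t$ steps
without a visit to $Z$. Thus $a(Z)\le a(Z')+1/t=1/t$ for all $t$, a
contradiction.
\end{proof}

\begin{lemma}\label{generic}
The geometric generic point of $\cE^r$ has no periodic subvariety $W$ with
$0<\dim W<N$.
\end{lemma}

\begin{proof}
For $r=1$ this is a theorem of Fakhruddin \cite{Fakhruddin}. In general, choose
a valuation ring which specializes $\Phi$ to $(f,\dots,f)$, with $f$ the generic
point of $\cE$. If $w(W)=W$, then the specialization of $W$ has pure dimension
$\dim W$ and is mapped into itself by $f^{|w|}$. One of its components is then
periodic under $f$.
\end{proof}

\section{The fibers of a general endomorphism}\label{fibers}

Let $\widetilde P$ be the blow-up of $\bP^N\times\bP^N$ along the diagonal, with
exceptional divisor $E$ and hyperplane classes $H_1,H_2$. Each point of
$\widetilde P$ determines a subscheme $\xi\subset\bP^N$ of length two. Let
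$\cG\subset\cE\times\widetilde P$ be the locus where $f$ is constant on $\xi$,
and let $\Gamma_f$ be its fiber over $f$. The points of $\Gamma_f\setminus E$
are the pairs $y\ne y'$ with $f(y)=f(y')$.

\begin{lemma}\label{double}
The variety $\cG$ is smooth and irreducible of dimension $\dim\cE+N$. If
$\cG\to\cE$ is smooth above $f\in\cE(\Qb)$, then on $\Gamma_f\setminus E$ we
have
\[ h_{K_{\Gamma_f}}(y,y')\ge (Nd+2)\,h(y)-O(1). \]
\end{lemma}

\begin{proof}
The spaces $H^0(\xi,\OO(d))$ form a bundle $\cF$ on $\widetilde P$, which is an
extension of $\OO(dH_1)$ by $\OO(dH_2-E)$. The variety $\cG$ is the locus where
the map $\OO^{N+1}\to\cF$ given by $f$ has rank one. Forms of degree $d$ surject
onto each fiber of $\cF$, and the $2\times(N+1)$ matrices of rank one form a
smooth irreducible variety of codimension $N$. This proves the first assertion.

The normal bundle of $\Gamma_f$ is the bundle of maps from the kernel to the
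cokernel, so its determinant is $dH_1+N(dH_2-E)$. Since
$K_{\widetilde P}=-(N+1)(H_1+H_2)+(N-1)E$, adjunction gives
\[ K_{\Gamma_f}=(d-N-1)H_1+(Nd-N-1)H_2-E. \]
Now $h(y')=h(y)+O(1)$, and $H_1+H_2-E$ has no base points. So the canonical
class has height at least $(Nd+d-2N-4)h(y)-O(1)$, and $d\ge2N+6$.
\end{proof}

Let $f,g\in\cE$ and $y\in\bP^N$, and put $z=f(y)$. A \emph{transversal} is a set
consisting of one $g$-preimage of each point of $f^{-1}(z)$. We say that
$(f,g,y)$ is \emph{regular} if
\begin{itemize}
\item $z$ has $e^2$ distinct preimages under $f\circ g$;
\item each subset of $f^{-1}(z)$ with at most $e/2$ elements is separated in
degree $\lfloor N(d-1)/2\rfloor$; and
\item each transversal is separated in degree $N(d-1)$.
\end{itemize}
Regularity is a Zariski open condition.

\begin{lemma}\label{regular}
For general $(f,y)\in\cE\times\bP^N$, the triple $(f,f,y)$ is regular.
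\end{lemma}

\begin{proof}
The set $f^{-1}(z)$ is a general complete intersection of $N$ hypersurfaces of
degree $d$. Its monodromy group, as $(f,z)$ varies, is therefore the symmetric
group $S_e$ \cite[Ch.~III, \S1]{ACGH}. So all of its subsets of a given size
impose equally many conditions on forms of a given degree. Its Hilbert function
$\chi$ satisfies $\chi(a)+\chi(N(d-1)-1-a)=e$, whence
$\chi(\lfloor N(d-1)/2\rfloor)\ge e/2$. This gives the second condition.

For the $d$-th power map and $z=(1:\dots:1)$, one transversal is the grid of
points $(1:\zeta^{a_1}:\dots:\zeta^{a_N})$ with $0\le a_i<d$, where $\zeta$ has
order $d^2$. This grid is separated in degree $N(d-1)$. It thus suffices to show
that the monodromy group of $f^{-2}(z)$ is transitive on transversals. The
stabilizer of the block $f^{-1}(y)$ acts on it as $S_e$, and the elements
supported on this block form a normal subgroup of the stabilizer. If this
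subgroup is nontrivial, then it contains $A_e$; the same then holds for every
block, and we are done.

We obtain a nontrivial element as a local monodromy. It suffices to find $f$ and
a critical point $u$ of $f$ such that, with $y=f(u)$ and $z=f(y)$, the point $z$
is not a critical value of $f$, and $y$ is the only critical value in
$f^{-1}(z)$. The pairs $(f,u)$ with $u$ critical form a variety of dimension
$\dim\cE+N-1$. Those for which $z$ is a fixed point form a set of dimension at
most $\dim\cE$, and we discard them. If a remaining pair is unsuitable, then
either $y$ is critical, or there are $u'$ and $y'=f(u')\ne y$ with $f(y')=z$
such that $u'$ or $y'$ is critical. The points $u,y,u',y'$ are distinct because
$z$ is not fixed. Since $d\ge7$, the $1$-jets of $f$ at four distinct points can
be prescribed freely. So in the first case we impose $2N+2$ independent
conditions depending on $3N$ parameters, and in the second case $4N+2$
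conditions depending on $5N$ parameters. Hence the unsuitable pairs form a set
of dimension at most $\dim\cE+N-2$.
\end{proof}

\begin{lemma}\label{localdegree}
Put $C_0=N!\,2^{N(2d-2)}$. For each $j$, the tuples $\Phi$ such that every word
of length at most $j$ has local degree at most $C_0$ at every point form a dense
open subset of $\cE^r$.
\end{lemma}

\begin{proof}
The set is open because local degrees are upper semicontinuous and $\bP^N$ is
proper. Let $\phi$ be a rational function of degree $d$ with no periodic
critical point. An orbit meets each critical point at most once, so all iterates
of $\phi$ have local degrees at most $2^{2d-2}$. Let $f$ be the map induced by
$\phi$ on $(\bP^1)^N/S_N=\bP^N$. Then $(f,\dots,f)$ lies in our set.
\end{proof}

\begin{defi}\label{exceptional}
Let $\Phi\in\cE^r(K)$. A closed set $Z\subsetneq\bP^N$ is \emph{exceptional} for
$(\Phi,K)$ if there is a constant $C$ such that, for all letters $f,g$ and all
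$y\in\bP^N(K)\setminus Z$, the triple $(f,g,y)$ is regular and
\begin{equation}\label{large}
\delta(K(y'))\ge (Nd+1)\,h(y)-C\quad\text{whenever $y'\ne y$ and $f(y')=f(y)$.}
\end{equation}
\end{defi}

Let $U_1\subset\cE^r$ be the set of tuples such that $\cG\to\cE$ is smooth above
each letter, and such that each pair of letters $f,g$ belongs to some regular
triple. It is open and dense, by generic smoothness and Lemma~\ref{regular}.

\begin{prop}\label{existence}
Assume \textup{(V)}.
\begin{enumerate}
\item[(a)] For any number field $K$, each $\Phi\in U_1(K)$ has an exceptional
set.
\item[(b)] Given $D$, there are a dense open set $U_2\subset U_1$ and a closed
set $\cZ\subsetneq U_2\times\bP^N$ such that the fiber $\cZ_\Phi$ is exceptional
for $(\Phi,K)$ whenever $[K:\Q]\le D$ and $\Phi\in U_2(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
The class $H_1$ is big on each component of $\Gamma_f$ which dominates the first
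factor $\bP^N$. On such a component, (V) therefore gives
$h_{K_{\Gamma_f}}(y,y')\le\delta(K(y'))+h(y)+O(1)$ outside a proper closed set.
By Lemma~\ref{double}, this implies \eqref{large}. For (a), let $Z$ consist of
the first projections of these closed sets and of the other components, together
with the points $y$ at which regularity fails.

For (b), let $A$ be an ample divisor on a smooth projective compactification of
$\cG$ over $\Q$. Above a dense open subset of $\cE$, the canonical class
restricts to $K_{\Gamma_f}$ on each fiber, and $aH_1-A$ has a nonzero section
for some $a\ge1$. Apply (V) to the compactification, with $\epsilon=1/a$ and
degree bound $De$. We obtain \eqref{large}, with $C$ depending on $f$, outside
one proper closed subset of $\cG$. The image of this subset in $\cE\times\bP^N$
is closed, and it is proper for dimension reasons. Take the union of these
images over all letters, add the loci where regularity fails, and shrink the
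base so that no fiber is all of $\bP^N$.
\end{proof}

We will compare \eqref{large} with the following variant of an inequality of
Silverman \cite{Silverman}.

\begin{lemma}\label{disc}
If the set of $K$-conjugates of $u\in\bP^N(\Qb)$ is separated in degree $a$,
then $\delta(K(u))\le 2a\,h(u)+O(1)$, where the constant depends only on $K,N,a$.
\end{lemma}

\begin{proof}
Let $F=K(u)$ and $s=[F:K]\le\binom{N+a}{N}$. Choose coordinates for $u$ in $F$,
and let $\mathfrak a$ be the fractional ideal they generate. There are monomials
$M_1,\dots,M_s$ of degree $a$ whose values at $u$ form a $K$-basis of $F$. The
discriminant $\det(\sigma M_i(u))^2$ of this basis is a nonzero element of
$\disc(F/K)\,N_{F/K}(\mathfrak a)^{2a}$. Taking norms to $\Q$ and bounding the
determinant trivially at the infinite places gives
$\log N_{K/\Q}\disc(F/K)\le 2a[F:\Q]h(u)+O(1)$.
\end{proof}

\begin{prop}\label{galois}
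Let $Z$ be exceptional for $(\Phi,K)$, let $f,g$ be letters, and let
$y\in\bP^N(K)\setminus Z$ have sufficiently large height. Then
\begin{enumerate}
\item[(a)] the $e-1$ points $y'\ne y$ with $f(y')=f(y)$ are conjugate over $K$;
\item[(b)] no such $y'$ has a $g$-preimage defined over $K(y')$.
\end{enumerate}
\end{prop}

\begin{proof}
If (a) fails, then some $y'$ has at most $e/2$ conjugates. By regularity and
Lemma~\ref{disc} we get $\delta(K(y'))\le N(d-1)h(y)+O(1)$, contrary to
\eqref{large}. If $g(u')=y'$ and $K(u')=K(y')$, then the conjugates of $u'$ form
part of a transversal. Since $h(u')=h(y)/d+O(1)$, we get
$\delta(K(y'))\le 2Nh(y)+O(1)$, which again contradicts \eqref{large}.
\end{proof}

\section{Branch divisors along a chain}\label{branch}

Let $V\subsetneq\bP^N$ be irreducible of dimension $n\ge1$. By
\cite[Thm.~1.2]{BCHM}, applied to a resolution of $V$, there is a projective
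birational morphism $Y\to V$ such that $Y$ is $\Q$-factorial and terminal and
$K_Y$ is nef over $V$. Let $H$ be the pullback of the hyperplane class, and put
\[ A=K_Y+2NH. \]
We call a prime divisor on a normal model over $V$ \emph{visible} if its image
in $V$ has dimension $n-1$. The visible divisors of any such model correspond to
the prime divisors of the normalization of $V$.

Let $\widetilde Y\to Y$ be a resolution, and let $J$ be the sum of the prime
divisors of $\widetilde Y$ which are not visible. A finite linear projection
$V\to\bP^n$ gives a map $\widetilde Y\to\bP^n$ whose ramification divisor
contains $J$. Hence
\begin{equation}\label{projection}
K_{\widetilde Y}+(n+1)H-J\ \text{ is linearly equivalent to an effective divisor.}
\end{equation}

\begin{lemma}\label{adjoint}
\begin{enumerate}
\item[(a)] The class $A$ is nef, and $H\preceq A$.
\item[(b)] If $\Delta\subset Y$ is visible, then $A+\Delta$ is pseudoeffective
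on the normalization of $\Delta$.
\item[(c)] Let $\Theta$ be a sum of distinct visible divisors on $Y$, and let
$0<\epsilon\le1$. If $n2^{n-1}\,\Theta\cdot A^{n-1}<\epsilon^nA^n$, then
$\epsilon A-\Theta$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
By the cone theorem \cite[Thm.~3.7]{KM}, each $K_Y$-negative extremal ray
contains a curve $C$ with $-K_Y\cdot C\le2n$. Such a curve is not contracted in
$V$, so $H\cdot C\ge1$. Thus $A$ is nef, and \eqref{projection} gives
$H\preceq A$.

Parts (b) and (c) are trivial if $n=1$, so let $n\ge2$. A terminal variety is
smooth in codimension two. So $K_Y+\Delta$ restricts on the normalization
$\Delta^\nu$ to $K_{\Delta^\nu}$ plus an effective divisor. Moreover
$K_{\Delta^\nu}+nH$ is effective, by \eqref{projection} applied to the image of
$\Delta$. This proves (b).

For (c), let $L_t$ be the pullback of $\epsilon A-t\Theta$ to $\widetilde Y$,
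where $0\le t\le1$. By \cite[Thm.~A, Cor.~C]{BFJ}, the volume is continuously
differentiable on the big cone, and its derivative in the direction of a prime
divisor is $n$ times the restricted volume along that divisor. At $L_t$ this
derivative vanishes for divisors which are exceptional over $Y$, since adding
them creates no sections. If $\Delta$ is a component of $\Theta$, then (b) gives
\[ L_t|_\Delta\preceq(\epsilon A-t\Delta)|_\Delta\preceq 2A|_\Delta, \]
so the restricted volume along $\Delta$ is at most $2^{n-1}\Delta\cdot A^{n-1}$.
Therefore $\frac{d}{dt}\vol(L_t)\ge-n2^{n-1}\Theta\cdot A^{n-1}$ as long as
$L_t$ is big. Since $\vol(L_0)=\epsilon^nA^n$, the volume stays positive up to
$t=1$.
\end{proof}

Given a chain, we write $Y_i,H_i,A_i$ for the objects attached to $V_i$. We
compare them on common resolutions, where $H_i\sim dH_{i+1}$. Let $\Theta_i$ be
the sum of the visible divisors of $Y_i$ which ramify in $\Qb(V_{i+1})$.

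\begin{lemma}\label{onestep}
On the normalization of $V_i$ there is an effective Cartier divisor
$G_i\sim g_iH_i$, with $0\le g_i\le2e^2$, which contains the center of every
divisorial valuation that ramifies in $\Qb(V_{i+1})$. Moreover
$A_{i+1}\preceq A_i+2e^2H_i$.
\end{lemma}

\begin{proof}
Let $z$ be the generic point of the affine cone over $V_i$. Let $y_1,\dots,y_s$,
with $s\le e$, be vectors which represent its preimages in $V_{i+1}$ and satisfy
$f_{i+1}(y_a)=z$. They are determined up to $d$-th roots of unity, and their
coordinates are integral over $\Qb[z]$. For general linear forms $l,l'$, the
product
\[ \prod_{a\ne b}\bigl(l(y_a)l'(y_b)-l'(y_a)l(y_b)\bigr)^d \]
is therefore a nonzero section of $\OO(2s(s-1))$ on the normalization of $V_i$.
Let $G_i$ be its divisor. If a valuation ramifies, then an element of its
inertia group carries one of the $s$ preimages to another. These two have the
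same specialization, so the section vanishes at the center.

Let $\nu\colon Y'\to Y_i$ be the normalization of $Y_i$ in $\Qb(V_{i+1})$. The
Hurwitz formula gives $K_{Y'}\le\nu^*(K_{Y_i}+G_i)$. Let $p\colon X\to Y'$ and
$q\colon X\to Y_{i+1}$ be a common resolution, and put
$R=p^*\nu^*(K_{Y_i}+G_i)-q^*K_{Y_{i+1}}$. Since $q^*K_{Y_{i+1}}\le K_X$, we have
$p_*R\ge0$. Also $-R$ is $p$-nef, because $Y'$ maps to $V_{i+1}$. The negativity
lemma \cite[Lemma~3.39]{KM} gives $R\ge0$, and the last assertion follows.
\end{proof}

The next proposition is the geometric core of the paper. It involves no
arithmetic.

\begin{prop}\label{small}
For each $\epsilon\in(0,1]$ there are $\tau>0$ and positive integers $j,M$,
depending only on $N,d,\epsilon$, with the following property. Suppose that all
words of length at most $j$ have local degrees at most $C_0$. Then, in any chain
$V_0,\dots,V_m$, all but at most $M$ of the indices $k<m$ satisfy the
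implication
\[ K_{Y_k}+\tau H_k\text{ is pseudoeffective}\quad\Longrightarrow\quad
\epsilon A_k-\Theta_k\text{ is big}. \]
\end{prop}

\begin{proof}
We will choose $j$, $\tau$ and an auxiliary number $T>1$ at the end. Fix $k<m$.
Let $X$ be a smooth projective model of $V_m$ which maps to $Y_k,\dots,Y_m$, and
let $q\colon X\to Y_m$ be the birational morphism. On $X$, put
\[ H=H_k,\qquad A=A_k,\qquad B=A_m,\qquad b_i=B^i\cdot H^{n-i}>0. \]
Since $H\sim d^{m-k}H_m$, the ratio $b_{i+1}/b_i$ is $d^k$ times a number which
does not depend on $k$. So, after excluding at most $M=\lceil N(1+2\log_dT)\rceil$
values of $k$, we may assume that
\begin{equation}\label{scales}
b_{i+1}/b_i\notin[T^{-1},T]\qquad(0\le i<n).
\end{equation}
Lemmas~\ref{adjoint}(a) and~\ref{onestep} give $H\preceq A$ and
$B\preceq A+4e^2H\preceq C_1A$, where $C_1=1+4e^2$. As these classes are nef, we
get
\begin{equation}\label{upper}
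b_i\le C_1^nA^n\qquad(0\le i\le n).
\end{equation}
Assume now that $K_{Y_k}+\tau H$ is pseudoeffective.

Let $\cD$ be the set of visible divisors $\Delta\subset X$ whose restriction to
$\Qb(V_{k+1})$ is ramified over $\Qb(V_k)$. Let $\iota_\Delta$ be the
ramification index of $\Delta$ over $\Qb(V_k)$. Above any component of
$\Theta_k$, the members of $\cD$ account for at least the fraction $1/e$ of the
degree $[\Qb(V_m):\Qb(V_k)]$, when counted with ramification indices and residue
degrees. The projection formula thus gives
\begin{equation}\label{reduction}
\frac{(\Theta_k\cdot A_k^{n-1})_{Y_k}}{(A_k^n)_{Y_k}}\le
\frac{e}{A^n}\sum_{\Delta\in\cD}\iota_\Delta\,\Delta\cdot A^{n-1}.
\end{equation}
Let $\cD_1$ consist of those $\Delta\in\cD$ which are unramified over
$\Qb(V_{k+j})$, with $\cD_1=\cD$ if $m\le k+j$. Let $\cD_2=\cD\setminus\cD_1$.
The preimages in one orbit of an inertia group all specialize to the same point.
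Hence a ramification index across at most $j$ steps of the chain is at most
$C_0$.

\emph{The contribution of $\cD_2$.} Let $\Delta\in\cD_2$, and let $i\ge k+j$ be
the least index such that its restriction to $\Qb(V_{i+1})$ is ramified over
$\Qb(V_i)$. The multiplicity of $G_i$ along $\Delta$ is at least the
ramification index of $\Delta$ over $\Qb(V_i)$, which is at least
$\iota_\Delta/C_0$. Therefore
\begin{equation}\label{tail}
\sum_{\Delta\in\cD_2}\iota_\Delta\,\Delta\cdot A^{n-1}\le
C_0\sum_{i\ge k+j}G_i\cdot A^{n-1}\le 4C_0e^2d^{-j}A^n.
\end{equation}

\emph{The contribution of $\cD_1$.} Since $Y_k$ is terminal, we have
$K_X=K_{Y_k}+R$ with $R\ge0$, and each $\Delta\in\cD$ has coefficient
$\iota_\Delta-1\ge1$ in $R$. We claim that
\begin{equation}\label{restrict}
A|_\Delta\preceq(C_0B+2NH)|_\Delta\qquad(\Delta\in\cD_1),
\end{equation}
where restrictions are taken on a resolution of $\Delta$. By the negativity
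lemma, $q^*q_*A-A$ is effective and $q$-exceptional, so we may replace $A$ by
$q_*A=K_{Y_m}-q_*R+2NH$. Put $\Delta'=q(\Delta)$. Dropping the other components
of $q_*R$, we find that on $\Delta'$ this class is at most
$K_{Y_m}-(\iota_\Delta-1)\Delta'+2NH$. On $\Delta'$ we also have
$K_{Y_m}\preceq B$, and $-\Delta'\preceq B$ by Lemma~\ref{adjoint}(b). As
$\iota_\Delta\le C_0$, this proves \eqref{restrict}.

Put $\Sigma=\sum_{\Delta\in\cD_1}\Delta$ and $\theta_i=B^i\cdot H^{n-1-i}$. Both
sides of \eqref{restrict} are nef, so
\begin{equation}\label{head}
\sum_{\Delta\in\cD_1}\iota_\Delta\,\Delta\cdot A^{n-1}\le
C_0(C_0+2N)^{n-1}\max_{0\le i<n}\Sigma\cdot\theta_i.
\end{equation}
We bound $\Sigma\cdot\theta_i$ in two ways. First, $\Sigma\le G_k$, so
$\Sigma\cdot\theta_i\le2e^2b_i$. Second, $\Sigma\le R$, and $\theta_i$ has degree
zero on $q$-exceptional divisors, so
\[ \Sigma\cdot\theta_i\le(K_{Y_m}-K_{Y_k})\cdot\theta_i\le
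(B+\tau H)\cdot\theta_i=b_{i+1}+\tau b_i. \]
We use the first bound if $b_{i+1}>Tb_i$, and the second if $b_{i+1}<b_i/T$. By
\eqref{scales} and \eqref{upper}, in all cases
\[ \Sigma\cdot\theta_i\le(\tau+2e^2/T)\,C_1^nA^n. \]

Combining this with \eqref{tail} and \eqref{head}, we see that the left side of
\eqref{reduction} is at most a constant depending on $N,d$ times
$d^{-j}+\tau+1/T$. Choose $j$ and $T$ large and $\tau$ small, and apply
Lemma~\ref{adjoint}(c).
\end{proof}

\begin{prop}\label{notsmall}
Assume \textup{(V)}, and put $\epsilon=1/(4d(N+1))$. Let $Z$ be exceptional for
$(\Phi,K)$. Suppose that, in a $K$-chain, $V_{k+1}\not\subset Z$ and
$V_{k+1}\to V_k$ is not birational. Then $\epsilon A_k-\Theta_k$ is not big.
\end{prop}

\begin{proof}
Suppose that it is big. Let $\widetilde Y$ be a resolution of $Y_k$, with $J$ as
in \eqref{projection}. The $K$-points of $V_{k+1}$ are dense, so by Northcott's
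theorem there are points $y\in V_{k+1}(K)$ of arbitrarily large height outside
any given proper closed subset. For such $y$, view $z=f_{k+1}(y)$ as a point of
$\widetilde Y$. It is defined over a fixed number field, so (V) gives
$h_{K_{\widetilde Y}}(z)\le\epsilon h(z)+O(1)$. Since $Y_k$ is terminal, it
follows that $h_{A_k}(z)\le(2N+1)h(z)+O(1)$. Bigness and \eqref{projection} now
give
\[ h_{\Theta_k}(z)\le(2N+1)\epsilon\,h(z)+O(1),\qquad
h_J(z)\le(N+\epsilon)h(z)+O(1). \]

By purity of the branch locus, the normalization of $\widetilde Y$ in
$\Qb(V_{k+1})$ is \'etale away from $J$ and the preimage of $\Theta_k$. Choose
$y'\ne y$ in $V_{k+1}$ above $z$, and spread out the cover over a ring of
integers. Outside a fixed finite set, $K(y')$ can then ramify only at primes
where $z$ meets one of these two divisors. Its degree is bounded, so the usual
Chevalley--Weil estimate gives
\[ \delta(K(y'))\le h_{\Theta_k}(z)+h_J(z)+O(1)\le
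\bigl(N+(2N+2)\epsilon\bigr)d\,h(y)+O(1). \]
The coefficient of $h(y)$ is $Nd+\frac12$, which contradicts \eqref{large}.
\end{proof}

\section{Rational curves of bounded degree}\label{curves}

In this section $Z$ is exceptional for $(\Phi,K)$, and $V_0,\dots,V_m$ is a
$K$-chain. By a \emph{fibration} we mean a dominant rational map whose general
fiber is irreducible and of positive dimension. The base may be a point, and we
identify fibers with their closures in $\bP^N$.

\begin{lemma}\label{pattern}
Suppose that $V_a,\dots,V_{a+t}$ carry fibrations defined over $K$, with general
fibers $F_i$. For $a<i\le a+t$, suppose that $V_i\not\subset Z$ and that $f_i$
maps $F_i$ onto a fiber $F_{i-1}$, with degree $e_i$. Then each $e_i$ is $1$ or
$e$, the sequence $(e_i)$ is nondecreasing, and $\max_i\deg F_i\ge d^{t/2}$.
\end{lemma}

\begin{proof}
Choose a sufficiently general $K$-point of $V_{a+t}$ of large height. Let $y_i$
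be its image in $V_i$, and let $F_i$ be the fiber through $y_i$; this fiber is
defined over $K$. The set $F_i\cap f_i^{-1}(y_{i-1})$ has $e_i$ elements, is
Galois stable, and contains $y_i$. By Proposition~\ref{galois}(a), $e_i$ is $1$
or $e$. Suppose that $e_i=e$ and $e_{i+1}=1$. Then any other point $y'$ of this
set has exactly one preimage in $F_{i+1}$. That preimage is defined over
$K(y')$, contrary to Proposition~\ref{galois}(b).

Let $\rho=\dim F_i$, so that $0<\rho<N$. The projection formula gives
$d^\rho\deg F_i=e_i\deg F_{i-1}$. So the degrees first fall by a factor of at
least $d$ at each step, and then rise by such a factor at each step. One of the
two phases has at least $t/2$ steps.
\end{proof}

The next lemma is due to Campana and to Koll\'ar, Miyaoka and Mori.

\begin{lemma}\label{quotient}
Suppose that an irreducible $V\subset\bP^N$ carries a finite nonempty set of
covering families of rational curves of degree at most $b$. The rational
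functions which are constant on the general member of each family define a
fibration of $V$, whose general fiber $F$ has degree at most $(Nb)^N$.
\end{lemma}

\begin{proof}
Let $\rho=\dim F$. By \cite[IV.4.13]{Kollar}, two general points of $F$ are
joined by a chain of at most $\rho$ general members of the families. These
curves are free on a resolution of $F$, so the chains can be smoothed
\cite[II.7.6]{Kollar}. Thus two general points of $F$ lie on an irreducible
curve of degree at most $\rho b$, and $\deg F\le(\rho b)^\rho$ by
\cite[V.2.9]{Kollar}.
\end{proof}

\begin{prop}\label{ruled}
For each $\tau>0$ there is $\ell$, depending only on $N,d,\tau$, such that there
are no $\ell$ consecutive indices $i$ for which $V_i\not\subset Z$ and
$K_{Y_i}+\tau H_i$ is not pseudoeffective.
\end{prop}

\begin{proof}
Let $i$ be such an index. By \cite{BDPP}, a resolution $\widetilde Y$ of $Y_i$
is covered by curves $C$ with $-K_{\widetilde Y}\cdot C>\tau H_i\cdot C$. By the
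theorem of Miyaoka and Mori \cite[II.5.8]{Kollar}, $V_i$ then has a covering
family of rational curves of degree at most $b=2N/\tau$. Let $\mathfrak F_i$
consist of one such family and its conjugates over $K$.

Let $I=[a,a+s]$ be an interval of such indices; we call $s$ its length. Let
$\Lambda(I)\subset\Qb(V_a)$ be the field of functions whose pullback to $V_i$ is
constant on the general members of $\mathfrak F_i$, for every $i\in I$. This
field is Galois stable. We apply Lemma~\ref{quotient} to the images of the
families in $V_a$. It shows that $\Lambda(I)$ defines a fibration over $K$ whose
general fiber has degree at most $\beta(s)=(Nbd^s)^N$. Let $\rho(I)\in[1,N-1]$
be the dimension of this fiber. If $I'\subset I$, then
$\Lambda(I)\subset\Lambda(I')$, and so $\rho(I')\le\rho(I)$.

Choose integers $0=s_0<s_1<\dots<s_N$ with $s_{t+1}-s_t>2\log_d\beta(s_t)$, and
put $\ell=s_N+1$. Suppose that we have an interval of length $s_N$. Whenever our
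current interval, of length $s_{t+1}$, has a subinterval of length $s_t$ with
smaller $\rho$, we pass to that subinterval. This can happen at most $N-2$
times. So we reach an interval $I$ of some length $s_{t+1}$ such that every
subinterval $I_i=[i,i+s_t]$ has $\rho(I_i)=\rho(I)$.

It follows that $\Lambda(I_i)$ is the algebraic closure of $\Lambda(I)$ in
$\Qb(V_i)$. The corresponding fibrations therefore satisfy the hypotheses of
Lemma~\ref{pattern} across $s_{t+1}-s_t$ steps. Hence
$d^{(s_{t+1}-s_t)/2}\le\beta(s_t)$, contrary to the choice of $s_{t+1}$.
\end{proof}

\section{Proof of our main results}\label{proofs}

We assume (V) throughout this section. Take $\epsilon$ from
Proposition~\ref{notsmall}, then $\tau,j,M$ from Proposition~\ref{small}, and
then $\ell$ from Proposition~\ref{ruled}. Put $\eta=1/(2N(\ell+1))$. These
numbers depend only on $N$ and $d$. Let $U_0$ be the intersection of $U_1$ with
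the open set of Lemma~\ref{localdegree} for this $j$.

\begin{prop}\label{length}
Let $\Phi\in U_0(K)$, and let $Z$ be exceptional for $(\Phi,K)$. Let
$V_0,\dots,V_m$ be a $K$-chain in which at most $\eta m+L$ of $V_1,\dots,V_m$
lie in $Z$. Then
\[ m\le2\log_d\deg V_0+2N(\ell+1)(L+M+1). \]
\end{prop}

\begin{proof}
Call the step $V_i\to V_{i-1}$ \emph{bad} if $V_i\subset Z$, or if $i-1$ is one
of the indices excluded in Proposition~\ref{small}. There are at most
$\eta m+L+M$ bad steps, and they cut the other steps into at most
$\eta m+L+M+1$ blocks.

By Lemma~\ref{pattern}, applied with $F_i=V_i$, the steps of a block which are
not birational are consecutive. For each such step $V_i\to V_{i-1}$,
Propositions~\ref{small} and~\ref{notsmall} show that
$K_{Y_{i-1}}+\tau H_{i-1}$ is not pseudoeffective. So a block contains at most
$\ell$ such steps, by Proposition~\ref{ruled}. Thus the total number $t$ of
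steps which are not birational satisfies
\[ t\le(\ell+1)(\eta m+L+M+1). \]
On the other hand, $V_m\to V_0$ has degree at most $d^{Nt}$, so
$d^{nm}\deg V_m\le d^{Nt}\deg V_0$. Hence $m\le Nt+\log_d\deg V_0$, and the
result follows from the choice of $\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{growth}}
Take $U_2$ and $\cZ$ from Proposition~\ref{existence}(b). Apply
Lemma~\ref{density} to the geometric generic point of $\cE^r$ and the fiber of
$\cZ$ above it. In view of Lemma~\ref{generic}, we obtain $L$ such that, at this
generic point, the set
\[ \bigcap_{i\in I}w_i^{-1}(\cZ_\Phi) \]
is finite for every word $w$ of length $L$ and every
$I\subset\{0,\dots,L-1\}$ with $|I|>\eta L$. These finitely many conditions
persist on a dense open set $U\subset U_0\cap U_2$.

Let $\Phi\in U(K)$ with $[K:\Q]\le D$. Among any $L$ consecutive members of a
chain, at most $\eta L$ lie in $\cZ_\Phi$. So Proposition~\ref{length} applies
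to every $K$-chain. Taking $m=|w|$ and $V_i=w_{m-i}(W)$ proves the theorem, with
$c=d^{-N(\ell+1)(L+M+1)}$. \qed

\subsection{Proof of Theorem~\ref{main}}
We use the same set $U$. We begin with an observation. Suppose that $V_0$ is
irreducible and that $V_0\cap w(\bP^N(K))$ is dense in $V_0$. Then some
component $W$ of the closure of $w^{-1}(V_0)\cap\bP^N(K)$ satisfies $w(W)=V_0$,
and $W(K)$ is dense in $W$.

Suppose that (a) fails. If $V\cap(w\circ w')(\bP^N(K))$ is infinite, then so is
$V\cap w(\bP^N(K))$. By K\"onig's lemma, there are letters $f_1,f_2,\dots$ such
that all of the sets $V\cap(f_1\circ\dots\circ f_m)(\bP^N(K))$ are infinite.
Their closures decrease, so they stabilize. Let $V_0$ be a component of positive
dimension of the limit. The observation and Theorem~\ref{growth} give
$\deg V_0\ge c\,d^{m/2}$ for all $m$, which is absurd. This proves (a).

Choose $k$ such that (a) holds for the words of length $k$. All but finitely
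many points of $\OO_S(\alpha)$ lie in $w(\bP^N(K))$ for one of these $r^k$
words. Hence $V\cap\OO_S(\alpha)$ is finite. Now choose $C$ larger than the
heights of its points, and so large that every letter increases the height of
every point of height greater than $C$. If $w(\alpha)\in V$, then all of the
points $w_i(\alpha)$ have height at most $C$. So the words with $w(\alpha)\in V$
are recognized by a finite automaton whose states are the $K$-points of height
at most $C$. This proves (b). \qed

\subsection{Proof of Theorem~\ref{allfields}}
Let $K$ be a number field over which $\Phi$ and $\alpha$ are defined. Let $Z$ be
an exceptional set, as provided by Proposition~\ref{existence}(a), and take $L$
from Lemma~\ref{density}. Since $V$ is irreducible, for each $m$ there is a word
$w$ of length $m$ such that $V\cap w(\bP^N(K))$ is dense in $V$. By the
observation above, there is a $K$-chain $V_0,\dots,V_m$ with $V_0=V$. If no
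$V_i$ lies in a proper periodic subvariety, then Proposition~\ref{length} bounds
$m$. So for large $m$ some $V_i$ lies in a periodic $W\ne\bP^N$, and then
$V\subset(f_1\circ\dots\circ f_i)(W)$. \qed

\section{Counterexamples}\label{examples}

\subsection{An example with a special generator}
Let $\Phi_2$ be the $d$-th power map, let $W$ be the line $x_2=\dots=x_N=0$, and
let $\alpha=(1:2:0:\dots:0)$. Whatever $\Phi_1$ may be, the curve $V=\Phi_1(W)$
contains the infinitely many points $\Phi_1\Phi_2^k(\alpha)$. So one special
generator is enough to make Theorem~\ref{main} fail. Any answer to
Question~\ref{question} for arbitrary tuples must allow images of periodic
subvarieties, as in Theorem~\ref{allfields}.

\subsection{Examples built from a line}
Let $\Phi\in\cE^r(K)$ be arbitrary, let $W$ be a line defined over $K$, and let
$w$ be a word. The curve $V=w(W)$ has degree at most $d^{|w|}$, and it contains
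infinitely many points of $w(\bP^N(K))$. So the length of the words in
Theorem~\ref{main}(a) must depend on $V$, and the growth in
Theorem~\ref{growth} cannot be more than exponential. Finally, any component
$W'$ of $w^{-1}(W)$ has $\deg w(W')=1$. So Theorem~\ref{growth} is false without
its hypothesis on rational points.

\end{document}
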